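\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Projections of arbitrary sets]{Projection theorems and a Frostman lemma \\ for arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{p}}}
\newcommand{\Qd}{\dim_{\mathrm{qH}}}
\newcommand{\Td}{\dim_{\mathrm{p},\theta}}
\newcommand{\ud}{\operatorname{\overline{dim}}}
\newcommand{\Bd}{\ud_{\mathrm{B}}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
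\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
Falconer and Howroyd found a formula for the packing dimension of almost every orthogonal projection of an analytic set in $\R^{n}$. This paper shows that the formula is valid for every subset of $\R^{n}$. This settles a problem pointed out by Orponen, and replaces an inequality of Lutz and Stull by an identity.

The Marstrand--Mattila theorem and the planar exceptional set estimate of Ren and Wang are also proved for all bounded sets, in terms of \emph{quasi-Hausdorff dimension}. This dimension is defined through covers whose members have polynomially comparable diameters. Under the continuum hypothesis, the polynomial restriction cannot be relaxed. All the positive results come from a substitute for Frostman's lemma which requires no measurability.
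\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the packing dimension of almost every orthogonal projection of an arbitrary set $K \subset \R^{n}$. The classical projection theorems assume that $K$ is analytic, because their proofs begin by selecting a large compact subset of $K$, or a measure on such a subset. A general set may have no uncountable compact subsets at all. I will show that every set nevertheless admits measures which are good enough for computing packing dimension, and several finer notions of dimension.

Let $0 < m < n$. The $m$-dimensional subspaces of $\R^{n}$ form the Grassmannian $G(n,m)$, whose invariant probability measure is denoted $\gamma_{n,m}$. The orthogonal projection onto $V \in G(n,m)$ is $\pi_{V}$, and $\Hd$, $\Pd$ are Hausdorff and packing dimension. Marstrand \cite{Mar} and Mattila \cite{Mat75} proved that analytic sets satisfy
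\begin{equation}\label{MM} \Hd \pi_{V}(K) = \min\{\Hd K,m\} \qquad \text{for $\gamma_{n,m}$ a.e. } V \in G(n,m). \end{equation}
Davies \cite{Da} showed, under the continuum hypothesis, that \eqref{MM} fails for general sets. Under the axiom of constructibility it even fails for co-analytic sets, see Richter \cite{Ri}. Still, the following is true without any hypotheses.

\begin{thm}[Lutz--Stull, Orponen]\label{LS} If $K \subset \R^{n}$ is any set, then $\Pd \pi_{V}(K) \geq \min\{\Hd K,m\}$ for $\gamma_{n,m}$ a.e. $V \in G(n,m)$. \end{thm}

Lutz and Stull \cite{LS} proved the case $m = 1$ with algorithmic information theory, and Orponen \cite{O} gave a combinatorial proof for all $m$. The same papers establish \eqref{MM} for sets with $\Hd K = \Pd K$. That result was later extended to sets with \emph{optimal oracles} by Stull \cite{St}, Fiedler and Stull \cite{FS}, and Fiedler and Jing \cite{FJ}.

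Theorem \ref{LS} gives no information when $\Hd K = 0$, however large $\Pd K$ is. For analytic sets, the almost sure value of $\Pd \pi_{V}(K)$ is known exactly. It can be smaller than $\min\{\Pd K,m\}$, as J\"arvenp\"a\"a \cite{Ja} discovered, and Falconer and Howroyd \cite{FH2,Ho} identified it as the \emph{packing dimension profile} $\Pd^{m} K$ (Definition \ref{d:profile}). Orponen \cite[\S 1]{O} pointed out that the Falconer--Howroyd lower bounds had not been studied for arbitrary sets, and the recent survey \cite[Theorem 3.4]{F2} still states the formula for Borel or analytic sets. The main result of this paper removes the assumption.

\begin{thm}\label{main1} Let $0 < m < n$, and let $K \subset \R^{n}$ be any set. Then $\Pd \pi_{V}(K) \leq \Pd^{m} K$ for all $V \in G(n,m)$, and
\begin{displaymath} \Pd \pi_{V}(K) = \Pd^{m} K \qquad \text{for $\gamma_{n,m}$ a.e. } V \in G(n,m). \end{displaymath}
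Moreover, for every $0 < s \leq m$,
\begin{equation}\label{exc} \calH^{m(n - m) - (m - s)}(\{V \in G(n,m) : \Pd \pi_{V}(K) < \Pd^{s} K\}) = 0. \end{equation}
\end{thm}

In particular, $V \mapsto \Pd \pi_{V}(K)$ is always $\gamma_{n,m}$ measurable, and almost surely constant. The profile is at least $\min\{\Hd K,m\}$, so Theorem \ref{main1} contains Theorem \ref{LS}. It also yields the next bound, which is known to be sharp already for compact sets \cite{FH1,Ja}.

\begin{cor}\label{cor1} If $K \subset \R^{n}$ is any set, then
\begin{displaymath} \Pd \pi_{V}(K) \geq \frac{\Pd K}{1 + (1/m - 1/n)\Pd K} \qquad \text{for $\gamma_{n,m}$ a.e. } V \in G(n,m). \end{displaymath}
\end{cor}

So the projection theorem for packing dimension holds for all sets, while the one for Hausdorff dimension may fail. The next two theorems locate the boundary between these behaviours. The \emph{intermediate dimensions} of Falconer, Fraser and Kempton \cite{FFK} are defined by asking, for every small $\rho > 0$, for an efficient cover by sets with diameters in $[\rho,\rho^{\theta}]$. Here $\theta \in (0,1]$ is a parameter. I write $\Td$ for the countably stable version, and call
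\begin{displaymath} \Qd K := \lim_{\theta \to 0} \Td K \end{displaymath}
the \emph{quasi-Hausdorff dimension} of $K$, see Definition \ref{d:int}. Then
\begin{displaymath} \Hd K \leq \Qd K \leq \Td K \leq \dim_{\mathrm{p},1} K = \Pd K. \end{displaymath}

\begin{thm}\label{main2} Let $0 < m < n$, and let $K \subset \R^{n}$ be any bounded set.
\begin{enumerate}
\item If $\theta \in (0,1]$, then $\Td \pi_{V}(K) = \sup_{W \in G(n,m)} \Td \pi_{W}(K)$ for $\gamma_{n,m}$ a.e. $V$.
\item For $\gamma_{n,m}$ a.e. $V$,
\begin{displaymath} \Qd \pi_{V}(K) = \min\{\Qd K,m\}. \end{displaymath}
\item If $n = 2$ and $0 < u \leq \min\{\Qd K,1\}$, then
\begin{displaymath} \Hd \{V \in G(2,1) : \Qd \pi_{V}(K) < u\} \leq \max\{2u - \Qd K,0\}. \end{displaymath}
\end{enumerate}
\end{thm}

Part (3) is the counterpart of the exceptional set estimate of Ren and Wang \cite{RW} for Borel sets, and its proof uses their discretised theorem. The projections of intermediate dimensions were first studied by Burrell, Falconer and Fraser \cite{BFF}. Their dimensions do not change under taking closures, so measurability plays no role there. The countably stable versions appear in work of Douzi and Selmi \cite{DS}, and the notation $\Qd$ is used for measures by Angelini \cite{An}.

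A variant of Davies' construction shows that $\theta$ cannot be allowed to tend to zero with $\rho$, no matter how slowly.

\begin{thm}\label{main3} Assume the continuum hypothesis. Let $\theta \colon 2^{-\N} \to (0,1]$ satisfy $\theta(\rho) \to 0$ and $\rho^{\theta(\rho)} \to 0$ as $\rho \to 0$, and define $\Td$ with the ranges $[\rho,\rho^{\theta(\rho)}]$. Then there is a set $K \subset [0,1]^{2}$ whose projection to the vertical axis is $[0,1]$, while $\Td \pi_{V}(K) = 0$ for every other line $V \in G(2,1)$. \end{thm}

The continuum hypothesis is used nowhere else. The paper proves no new lower bounds for $\Hd \pi_{V}(K)$ itself, and does not address the question in \cite{O} of whether Davies' example needs the continuum hypothesis.

Theorems \ref{main1} and \ref{main2} are based on a general dichotomy, Lemma \ref{dichotomy}, in which projections do not appear. Its most easily stated consequence is a Frostman lemma for arbitrary sets.

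\begin{definition}\label{d:sees} A finite Borel measure $\mu$ on $\R^{n}$ \emph{sees} a set $K \subset \R^{n}$ if, for every $\epsilon > 0$, every countable cover of $K$ has a member $F$ whose $\delta$-neighbourhoods satisfy $\mu(F(\delta)) \geq \delta^{\epsilon}$ for arbitrarily small $\delta > 0$. \end{definition}

\begin{thm}\label{main4} Let $K \subset \R^{n}$ be any bounded set.
\begin{enumerate}
\item If $0 < t < \Qd K$, then $K$ is seen by a compactly supported probability measure $\mu$ with $\mu(B(x,r)) \lesssim r^{t}$ for all $x \in \R^{n}$ and $r > 0$.
\item Assume that $\mu$ sees $K$, that $f \colon \R^{n} \to \R^{d}$ is H\"older continuous on bounded sets, and that
\begin{displaymath} \iint |f(x) - f(y)|^{-u} \, d\mu(x) \, d\mu(y) < \infty. \end{displaymath}
Then $\Qd f(K) \geq u$.
\end{enumerate}
\end{thm}

Taking $f$ to be the identity shows that (1) characterises $\Qd K$. Together, the two parts transfer to arbitrary bounded sets, in terms of $\Qd$, any theorem which says that H\"older images of Frostman measures have finite energy. For $t < \Hd K$, a measure as in (1) can be extracted from Orponen's proof of Theorem \ref{LS}.

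The exact formula in Theorem \ref{main1} is not tied to linear maps either. Proposition \ref{transfer} treats general families of H\"older maps. As an illustration, it extends a theorem of Xiao \cite{X} (see also \cite{KX}) from analytic sets to all sets.

\begin{thm}\label{main5} Let $X \colon \R^{n} \to \R^{m}$ be fractional Brownian motion of index $\alpha \in (0,1)$, where $m,n \geq 1$. If $K \subset \R^{n}$ is any set, then almost surely $\Pd X(K) = \alpha^{-1}\Pd^{\alpha m} K$. \end{thm}

\subsection{Notation} I write $A \lesssim B$ if $A \leq CB$, where $C$ may depend on the data fixed in the current argument, but never on the scales $\delta,\rho,r$. Logarithms are in base $2$, and $|\calP|$ is the cardinality of a finite family $\calP$. The open $\delta$-neighbourhood of $F$ is $F(\delta)$. For $\delta \in 2^{-\Z}$, the half-open dyadic cubes of side-length $\ell(Q) = \delta$ form the family $\calD_{\delta}$. Those which meet $F$ form $\calD_{\delta}(F)$, and their union is $[F]_{\delta}$. A \emph{discrete measure on $F$} is a probability measure supported on a finite subset of $F$. The push-forward of $\mu$ under $f$ is $f_{\sharp}\mu$. The space $G(n,m)$ carries the metric $\|\pi_{V} - \pi_{W}\|$.

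\subsection{Proof outlines} To bound $\Pd \pi_{V}(K)$ from below, one has to handle a countable cover of $K$ which depends on $V$ in an uncontrolled way. Discretised projection theorems in the style of Kaufman \cite{Ka} tolerate some dependence of this kind. Given a measure $\mu_{\delta}$ of small energy at scale $\delta$, most planes $V$ are good for all sets of $\mu_{\delta}$ measure $\geq \delta^{\epsilon}$ at once. So it suffices to choose measures $\mu_{\delta}$, before $V$ is known, in such a way that \emph{every} countable cover of $K$ has a member $F$ with $\mu_{\delta}([F]_{\delta}) \geq \delta^{\epsilon}$ infinitely often.

In \cite{O}, such measures are provided by a covering lemma of Katz and Tao \cite{KT}. This works because the relevant subsets of $K$ have nearly as many $\delta$-cubes as the sets used to cover $K$. The profile, however, is defined by a capacity, and capacity does not control cardinality. For example, a segment in the unit square has the same capacity $C_{\delta}^{1}$ as the whole square, up to a logarithm, and no probability measure gives mass $\delta^{\epsilon}$ to the $\delta$-neighbourhoods of all unit segments.

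The way out is to make several attempts. At each scale, discard a part of $K$ of small capacity, so that some measure of small energy gives every remaining $\delta$-cube at least half of its fair share of mass. If these measures do not have the desired property, the failure is witnessed by a countable cover. Each member of this cover meets only a $2\delta^{\epsilon}$ proportion of the remaining cubes. Now start again inside each member. There were only $\delta^{-n}$ cubes initially, so after about $n/\epsilon$ failures everything has been discarded. This shows that the profile of $K$ is small.

The discarding step generalises the heavy cube decomposition at the end of \cite[\S 2]{O}. Its proof is a greedy argument of the kind used for Impagliazzo's hard-core lemma \cite{Im}. The iteration is reminiscent of the container method in combinatorics \cite{KW}.

\section{Discretising arbitrary sets}\label{s:prelim}

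I use Falconer's definition of the profiles \cite{F1}. All dimensions of the empty set are zero.

\begin{definition}[Dimension profiles]\label{d:profile} For $r,s > 0$ and a non-empty bounded set $F \subset \R^{n}$, let
\begin{displaymath} I_{r}^{s}(\mu) := \iint \min\Big\{1,\frac{r^{s}}{|x - y|^{s}}\Big\} \, d\mu(x) \, d\mu(y) \quad \text{and} \quad C_{r}^{s}(F) := \sup_{\mu} \frac{1}{I_{r}^{s}(\mu)}, \end{displaymath}
where $\mu$ ranges over the discrete measures on $F$. Define
\begin{displaymath} \Bd^{s} F := \limsup_{r \to 0} \frac{\log C_{r}^{s}(F)}{-\log r} \quad \text{and} \quad \Pd^{s} K := \inf \sup_{i} \Bd^{s} F_{i}, \end{displaymath}
where the infimum is over countable covers $\{F_{i}\}$ of $K$ by bounded sets. \end{definition}

The kernel is continuous, so allowing all probability measures on the closure of $F$, as in \cite{F1}, gives the same capacity. Since $I_{r}^{s} \leq I_{2r}^{s} \leq 2^{s}I_{r}^{s}$, the $\limsup$ may be taken along any geometric sequence. The profiles are non-decreasing in $s$.

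\begin{definition}[Intermediate dimensions]\label{d:int} Let $F$ be bounded, $u \geq 0$, $\rho \in 2^{-\N}$ and $\rho \leq R \leq 1$. Let $\calH^{u}_{\rho,R}(F)$ be the least value of $\sum \ell(Q)^{u}$ among covers of $F$ by dyadic cubes with $\rho \leq \ell(Q) \leq R$. For $\theta \in (0,1]$, define
\begin{displaymath} \ud_{\theta} F := \inf\{u \geq 0 : \calH^{u}_{\rho,\rho^{\theta}}(F) \leq 1 \text{ for all small } \rho \in 2^{-\N}\}, \end{displaymath}
and $\Td K := \inf \sup_{i} \ud_{\theta} F_{i}$, with the infimum as in Definition \ref{d:profile}. \end{definition}

Thus $\ud_{1} = \Bd$ is upper box dimension, and $\dim_{\mathrm{p},1} = \Pd$. Lipschitz maps do not increase $\ud_{\theta}$, $\Td$ or $\Qd$. Indeed, the image of a cube is covered by boundedly many cubes of the same size, and the resulting constant is absorbed by an arbitrarily small increase in $u$.

The first two lemmas are standard. The former is the finite stage in the usual proof of Frostman's lemma, and the latter is close to the upper bounds in \cite{BFF,F1}.

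\begin{lemma}\label{finiteFrostman} There is a finitely supported measure $\sigma$ on $F$, of total mass at least $\calH^{u}_{\rho,R}(F)$, such that $\sigma(Q) \leq \ell(Q)^{u}$ for all dyadic cubes with $\rho \leq \ell(Q) \leq R$. \end{lemma}

\begin{proof} Place mass $\rho^{u}$ at one point of $F$ in each cube of $\calD_{\rho}(F)$. Go through the dyadic scales in $(\rho,R]$ in increasing order. Whenever a cube $Q$ has mass exceeding $\ell(Q)^{u}$, multiply the measure in $Q$ by a constant to make the mass equal to $\ell(Q)^{u}$. After every step, each point of $F$ lies in a cube $Q$, of a scale already treated, with mass exactly $\ell(Q)^{u}$. At the end, the maximal such cubes are disjoint and cover $F$, which gives the bound for the total mass. \end{proof}

\begin{lemma}\label{lifting} Let $F \subset \R^{n}$ be bounded, let $g \colon F \to \R^{m}$ be $\alpha$-H\"older, and let $0 < u < \ud_{\theta} g(F)$. Then, for arbitrarily small $\rho \in 2^{-\N}$, there is a discrete measure $\mu$ on $F$ with
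\begin{displaymath} I^{\alpha m}_{r^{1/\alpha}}(\mu) \leq r^{u}, \qquad r \in 2^{-\N} \cap [\rho,\rho^{\theta}]. \end{displaymath}
Consequently, if $g \colon \R^{n} \to \R^{m}$ is $\alpha$-H\"older on bounded sets, then
\begin{equation}\label{upper} \Pd g(K) \leq \alpha^{-1}\Pd^{\alpha m} K, \qquad K \subset \R^{n}. \end{equation}
\end{lemma}

\begin{proof} Fix $u < v < \ud_{\theta} g(F)$. Then $\calH^{v}_{\rho,\rho^{\theta}}(g(F)) > 1$ for arbitrarily small $\rho$. For these $\rho$, Lemma \ref{finiteFrostman} gives a discrete measure $\sigma$ on $g(F)$ with $\sigma(Q) \leq r^{v}$ for all $Q \in \calD_{r}$ and all dyadic $r \in [\rho,\rho^{\theta}]$. Hence $\sigma(B(y,2^{k}r)) \lesssim 2^{km}r^{v}$ for $k \geq 0$. Summing over dyadic annuli gives $I_{r}^{m}(\sigma) \lesssim r^{v}\log(2/r)$. Choose a discrete measure $\mu$ on $F$ with $g_{\sharp}\mu = \sigma$. Since $|g(x) - g(y)| \lesssim |x - y|^{\alpha}$,
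\begin{displaymath} I^{\alpha m}_{r^{1/\alpha}}(\mu) \lesssim I_{r}^{m}(\sigma) \lesssim r^{v}\log(2/r). \end{displaymath}
This proves the first claim, because $r \leq \rho^{\theta}$ is small. The case $\theta = 1$ shows that $\Bd^{\alpha m} F \geq \alpha \Bd g(F)$. Applying this to the members of a countable cover gives \eqref{upper}. \end{proof}

We come to the main dichotomy. In the next two lemmas, $K$ is an arbitrary subset of a dyadic unit cube in $\R^{n}$. For each $\delta \in 2^{-\N}$, we are given a convex, possibly empty, family $\calM_{\delta}$ of discrete measures on $K$. A set $A \subset K$ is \emph{$\delta$-free} if it does not contain the support of any measure in $\calM_{\delta}$. The empty set is $\delta$-free, and so are subsets of $\delta$-free sets.

\begin{lemma}\label{greedy} Let $\delta \in 2^{-\N}$. Every set $S \subset K$ can be written as $S = S_{\mathrm{free}} \cup S_{\mathrm{heavy}}$, where $S_{\mathrm{free}}$ is $\delta$-free, and either $S_{\mathrm{heavy}} = \emptyset$, or there is $\mu \in \calM_{\delta}$ such that
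\begin{equation}\label{share} \mu(Q) \geq \frac{1}{2|\calD_{\delta}(S)|}, \qquad Q \in \calD_{\delta}(S_{\mathrm{heavy}}). \end{equation}
\end{lemma}

\begin{proof} Let $w_{0}$ be the zero measure. Given $w_{j}$, let $S_{j}$ be the part of $S$ lying in cubes $Q \in \calD_{\delta}$ with $w_{j}(Q) < 1$. If $S_{j}$ is $\delta$-free, stop. Otherwise, choose $\mu_{j + 1} \in \calM_{\delta}$ supported in $S_{j}$, and set $w_{j + 1} := w_{j} + \mu_{j + 1}$.

A cube only receives mass while its mass is below $1$, so $w_{j}(Q) < 2$ for all $j$ and $Q \in \calD_{\delta}$. The measure $w_{j}$ is supported in $S$ and has total mass $j$. Therefore the process stops at some index $J \leq 2|\calD_{\delta}(S)|$. Put $S_{\mathrm{free}} := S_{J}$ and $S_{\mathrm{heavy}} := S \setminus S_{J}$. If $J = 0$, then $S_{\mathrm{heavy}} = \emptyset$. Otherwise $\mu := w_{J}/J$ lies in $\calM_{\delta}$ by convexity, and satisfies \eqref{share}. \end{proof}

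\begin{lemma}\label{dichotomy} Let $\epsilon > 0$ and $L := \lfloor n/\epsilon \rfloor + 1$. At least one of the following holds.
\begin{itemize}
\item[(a)] $K$ is a countable union of sets $F$ with this property: for all sufficiently small $\delta \in 2^{-\N}$, depending on $F$, the set $F$ is a union of $L$ sets which are $\delta$-free.
\item[(b)] There are a set of scales $\Delta \subset 2^{-\N}$ and measures $\mu_{\delta} \in \calM_{\delta}$, $\delta \in \Delta$, such that every countable cover of $K$ has a member $F$ with
\begin{displaymath} \mu_{\delta}([F]_{\delta}) \geq \delta^{\epsilon} \qquad \text{for infinitely many } \delta \in \Delta. \end{displaymath}
\end{itemize}
\end{lemma}

\begin{proof} Assume that (b) fails. Say that $F \subset K$ has \emph{rank $j$} if, for all sufficiently small $\delta \in 2^{-\N}$, the set $F$ is the union of $j$ sets which are $\delta$-free and one further set $S^{\delta}$ with
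\begin{equation}\label{rank} |\calD_{\delta}(S^{\delta})| \leq 2^{j}\delta^{-n + j\epsilon}. \end{equation}
The set $K$ has rank $0$. We claim that every set $F$ of rank $j$ is a countable union of sets of rank $j + 1$.

Apply Lemma \ref{greedy} to each of the sets $S^{\delta}$ associated with $F$. Let $\Delta$ consist of the scales with $S^{\delta}_{\mathrm{heavy}} \neq \emptyset$, and for $\delta \in \Delta$ let $\mu_{\delta} \in \calM_{\delta}$ be the measure in \eqref{share}. Since (b) fails for this choice of scales and measures, $K$ has a countable cover $\{F_{i}\}$ such that, for each $i$,
\begin{displaymath} \mu_{\delta}([F_{i}]_{\delta}) < \delta^{\epsilon} \qquad \text{for all but finitely many } \delta \in \Delta. \end{displaymath}
Fix $i$. Every cube in $\calD_{\delta}(S^{\delta}_{\mathrm{heavy}} \cap F_{i})$ is contained in $[F_{i}]_{\delta}$ and satisfies \eqref{share}. So, for all small $\delta \in \Delta$,
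\begin{displaymath} |\calD_{\delta}(S^{\delta}_{\mathrm{heavy}} \cap F_{i})| \leq 2|\calD_{\delta}(S^{\delta})| \cdot \delta^{\epsilon} \leq 2^{j + 1}\delta^{-n + (j + 1)\epsilon}. \end{displaymath}
For small $\delta \notin \Delta$, the left hand side is zero. The rest of $F \cap F_{i}$ is covered by $S^{\delta}_{\mathrm{free}}$ and the $j$ earlier $\delta$-free sets. Thus $F \cap F_{i}$ has rank $j + 1$, and the claim follows.

By induction, $K$ is a countable union of sets of rank $L$. For $j = L$, the right hand side of \eqref{rank} is below $1$ when $\delta$ is small, so $S^{\delta} = \emptyset$. This is (a). \end{proof}

We now combine Lemma \ref{dichotomy} with the potential theoretic method. Let $\Lambda$ be a measurable space, and let $\calN$ be a non-empty family of finite measures on $\Lambda$. Let $f_{\lambda} \colon \R^{n} \to \R^{d}$, $\lambda \in \Lambda$, be maps such that $\lambda \mapsto f_{\lambda}(x)$ is measurable for every $x$. Assume that, for some fixed $\kappa > 0$, every $f_{\lambda}$ is $\kappa$-H\"older on bounded sets. The H\"older constants may depend on $\lambda$. For a discrete measure $\mu$ and $r \in 2^{-\N}$, write
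\begin{displaymath} E_{r}(\mu,\lambda) := \sum_{Q \in \calD_{r}} \mu(f_{\lambda}^{-1}(Q))^{2} \quad \text{and} \quad E_{r}(\mu) := \sup_{\nu \in \calN} \int E_{r}(\mu,\lambda) \, d\nu(\lambda). \end{displaymath}
Both quantities are convex functions of $\mu$, and
\begin{equation}\label{kernel} E_{r}(\mu) \leq \sup_{\nu \in \calN} \iint \nu(\{\lambda : |f_{\lambda}(x) - f_{\lambda}(y)| \leq \sqrt{d}\,r\}) \, d\mu(x) \, d\mu(y). \end{equation}
A bounded set $F \subset \R^{n}$ is \emph{$(u,\theta)$-large} if, for arbitrarily small $\rho \in 2^{-\N}$, there is a discrete measure $\mu$ on $F$ with $E_{r}(\mu) \leq r^{u}$ for all dyadic $r \in [\rho,\rho^{\theta}]$.

\begin{prop}\label{transfer} Let $u > 0$, $\theta \in (0,1]$ and $K \subset \R^{n}$. Assume that every countable cover of $K$ by bounded sets has a $(u,\theta)$-large member. Then there is a measurable set $\Lambda_{\mathrm{bad}} \subset \Lambda$, null for every $\nu \in \calN$, such that
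\begin{displaymath} \Td f_{\lambda}(K) \geq u, \qquad \lambda \in \Lambda \setminus \Lambda_{\mathrm{bad}}. \end{displaymath}
\end{prop}

\begin{proof} If the hypothesis failed for $K \cap Q$ for every $Q \in \calD_{1}$, it would fail for $K$. So we may assume that $K$ lies in a dyadic unit cube. Fix $0 < \eta < u/4$. It suffices to prove the conclusion with $v := u - 4\eta$ in place of $u$, since we can then take the union of the exceptional sets along a sequence $\eta \to 0$.

Fix an integer $p > 1/\kappa$. If $\delta = \rho^{p}$ with $\rho \in 2^{-\N}$, let $\calM_{\delta}$ be the convex family of discrete measures $\mu$ on $K$ satisfying
\begin{equation}\label{class} E_{r}(\mu) \leq r^{u - \eta}, \qquad r \in 2^{-\N} \cap [\rho,\rho^{\theta}]. \end{equation}
For the other $\delta \in 2^{-\N}$, let $\calM_{\delta} := \emptyset$. Apply Lemma \ref{dichotomy} with $\epsilon := \theta\eta/(2p)$.

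Suppose that (a) holds. One of the sets $F$ in (a) is $(u,\theta)$-large. Take a small scale $\rho$ and a measure $\mu$ which witness this, and write $F$ as a union of $L$ sets which are $\rho^{p}$-free. One of them has $\mu$ measure at least $1/L$. The normalised restriction $\mu'$ of $\mu$ to this set satisfies $E_{r}(\mu') \leq L^{2}r^{u}$ for all dyadic $r \in [\rho,\rho^{\theta}]$. If $\rho^{\theta\eta} \leq L^{-2}$, then $\mu'$ satisfies \eqref{class}, which contradicts freeness.

Therefore (b) holds. For $\delta = \rho^{p} \in \Delta$, let
\begin{displaymath} \Lambda_{\delta} := \{\lambda : E_{r}(\mu_{\delta},\lambda) > r^{u - 2\eta} \text{ for some dyadic } r \in [\rho,\rho^{\theta}]\}. \end{displaymath}
By \eqref{class} and Chebyshev's inequality, $\nu(\Lambda_{\delta}) \leq \sum_{r \leq \rho^{\theta}} r^{\eta} \lesssim \rho^{\theta\eta}$ for all $\nu \in \calN$. Let $\Lambda_{\mathrm{bad}}$ be the set of parameters lying in infinitely many sets $\Lambda_{\delta}$. It is measurable, and null for every $\nu \in \calN$ by the Borel--Cantelli lemma.

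Fix $\lambda \notin \Lambda_{\mathrm{bad}}$, and assume for a contradiction that $\Td f_{\lambda}(K) < v$. Then $K$ is a countable union of sets $F$ with $\ud_{\theta} f_{\lambda}(F) < v$. Fix one of these sets, and let $\delta = \rho^{p} \in \Delta$ be small, depending on $F$ and $\lambda$. The image $f_{\lambda}(F)$ has a cover by dyadic cubes with side-lengths in $[\rho,\rho^{\theta}]$, containing at most $r^{-v}$ cubes of each side-length $r$. Since $p\kappa > 1$, the set $f_{\lambda}([F]_{\delta})$ lies in the $\rho$-neighbourhood of $f_{\lambda}(F)$. It is therefore covered by the same cubes and their neighbours, at most $3^{d}r^{-v}$ of which have side-length $r$. By Cauchy--Schwarz, and since $\lambda \notin \Lambda_{\delta}$,
\begin{displaymath} \mu_{\delta}([F]_{\delta}) \leq \sum_{\rho \leq r \leq \rho^{\theta}} \big(3^{d}r^{-v}E_{r}(\mu_{\delta},\lambda)\big)^{1/2} \lesssim \sum_{r \leq \rho^{\theta}} r^{\eta} \lesssim \rho^{\theta\eta} = \delta^{2\epsilon}. \end{displaymath}
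So every member $F$ of this countable cover satisfies $\mu_{\delta}([F]_{\delta}) < \delta^{\epsilon}$ for all small $\delta \in \Delta$. This contradicts (b). \end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{main1}} The upper bound is \eqref{upper} with $\alpha = 1$, after identifying $V$ with $\R^{m}$. Since $\gamma_{n,m}$ is a constant multiple of $\calH^{m(n - m)}$, the almost sure equality then follows from the case $s = m$ of \eqref{exc}.

To prove \eqref{exc}, write $\beta := m(n - m) - (m - s)$. We apply Proposition \ref{transfer} to the maps $\pi_{V} \colon \R^{n} \to \R^{n}$, with $\Lambda = G(n,m)$ and its Borel sets. Let $\calN$ consist of all Borel measures with $\nu(B(V,r)) \leq r^{\beta}$ for $V \in G(n,m)$ and $r > 0$.

Let $z \neq 0$ and $0 < \eta \leq 1$. The $\eta$-neighbourhood of $Z := \{V : |\pi_{V}(z)| \leq \eta|z|\}$ is contained in $\{V : |\pi_{V}(z)| \leq 2\eta|z|\}$, which has $\gamma_{n,m}$ measure $\lesssim \eta^{m}$ by \cite[Lemma 3.11]{Mat}. Balls of radius $\eta$ have $\gamma_{n,m}$ measure comparable to $\eta^{m(n - m)}$. Hence $Z$ is covered by $\lesssim \eta^{m - m(n - m)}$ such balls, and $\nu(Z) \lesssim \eta^{s}$ uniformly for $\nu \in \calN$. Also $\nu(G(n,m)) \lesssim 1$. By \eqref{kernel}, all discrete measures satisfy
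\begin{equation}\label{energy} E_{r}(\mu) \lesssim I_{r}^{s}(\mu), \end{equation}
with a constant independent of $\mu$.

Let $0 < u < \Pd^{s} K$. Every countable cover of $K$ by bounded sets has a member $F$ with $\Bd^{s} F > u$, and this member is $(u,1)$-large by \eqref{energy}. Proposition \ref{transfer} shows that $\{V : \Pd \pi_{V}(K) < u\}$ is contained in a Borel set which is null for all $\nu \in \calN$. This Borel set has $\calH^{\beta}$ measure zero by the classical Frostman lemma \cite[Theorem 8.8]{Mat}, applied in a bi-Lipschitz copy of $G(n,m)$ in Euclidean space. Letting $u$ increase to $\Pd^{s} K$ along a sequence proves \eqref{exc}. \qed

\subsection{Proof of Corollary \ref{cor1}} Compact sets $F \subset \R^{n}$ satisfy
\begin{displaymath} \Bd^{m} F \geq \frac{\Bd F}{1 + (1/m - 1/n)\Bd F}, \end{displaymath}
see \cite[\S 1.2]{F1}. Neither side changes under taking closures, so this holds for all bounded sets. The right hand side is a continuous increasing function of $\Bd F$. The inequality therefore passes to $\Pd^{m} K$ and $\Pd K$, and the corollary follows from Theorem \ref{main1}. \qed

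\medskip

The bound $\Pd^{m} K \geq \min\{\Hd K,m\}$, mentioned in the introduction, is seen in the same way. If $F$ is bounded and $0 < t < \min\{\Hd F,m\}$, then the closure of $F$ supports a probability measure of finite $t$-energy, so $C_{r}^{m}(F) \gtrsim r^{-t}$.

\subsection{Proof of Theorem \ref{main5}} We need two standard properties of $X$. First, $X(x) - X(y)$ has the law of $|x - y|^{\alpha}$ times a standard Gaussian vector in $\R^{m}$. Second, on an event $\Lambda$ of probability one, $X$ is H\"older of every order $\alpha' < \alpha$ on bounded sets. On this event, \eqref{upper} gives
\begin{displaymath} \alpha' \Pd X(K) \leq \Pd^{\alpha' m} K \leq \Pd^{\alpha m} K, \qquad 0 < \alpha' < \alpha, \end{displaymath}
which proves the upper bound. For the lower bound, let $\calN$ consist of the underlying probability measure. The Gaussian density is bounded, so \eqref{kernel} gives $E_{r}(\mu) \lesssim I^{\alpha m}_{r^{1/\alpha}}(\mu)$. Thus every bounded set $F$ with $\Bd^{\alpha m} F > \alpha u$ is $(u,1)$-large. Proposition \ref{transfer} now applies for every $0 < u < \alpha^{-1}\Pd^{\alpha m} K$. \qed

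\subsection{Proof of Theorem \ref{main4}} We start with (1). After a similarity, $K \subset [0,1)^{n}$. Note that $t < n$. Fix $\epsilon \in (0,1]$, and let $\calM_{\delta}$ be the convex family of discrete measures on $K$ with
\begin{equation}\label{class2} \mu(Q) \leq \delta^{-\epsilon}\ell(Q)^{t} \end{equation}
for all dyadic cubes with $\delta \leq \ell(Q) \leq 1$. By Lemma \ref{finiteFrostman}, every $\delta$-free set $A$ has $\calH^{t}_{\delta,1}(A) < \delta^{\epsilon}$.

Suppose that alternative (a) of Lemma \ref{dichotomy} holds. Then each set $F$ in (a) satisfies $\calH^{t}_{\delta,1}(F) \leq L\delta^{\epsilon} \leq \delta^{\epsilon/2}$ for all small $\delta$. A cover with this sum only contains cubes of side-length at most $\delta^{\theta}$, where $\theta := \epsilon/(2n)$. Hence $\Td K \leq t$, contrary to $t < \Qd K$.

So (b) holds. For $\delta \in \Delta$, let $\bar{\mu}_{\delta}$ be obtained by spreading the mass $\mu_{\delta}(Q)$ uniformly over $Q$, for each $Q \in \calD_{\delta}$. Since $t < n$, the measure $\bar{\mu}_{\delta}$ satisfies \eqref{class2} for all dyadic cubes. Put
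\begin{displaymath} \mu^{\epsilon} := \sum_{\delta \in \Delta} \delta^{2\epsilon}\bar{\mu}_{\delta}. \end{displaymath}
Then $\mu^{\epsilon}(Q) \leq C_{\epsilon}\ell(Q)^{t}$ for all dyadic cubes. Moreover, every countable cover of $K$ has a member $F$ with $\mu^{\epsilon}(F(2\sqrt{n}\delta)) \geq \mu^{\epsilon}([F]_{\delta}) \geq \delta^{3\epsilon}$ for arbitrarily small $\delta$. The normalisation of $\sum_{j \geq 1} 2^{-j}C_{1/j}^{-1}\mu^{1/j}$ therefore has all the properties required in (1).

We prove (2) in a stronger form, needed for Theorem \ref{main2}(3). Adapting terminology from Shmerkin and Wang \cite{SW}, call a finite measure $\sigma$ on $\R^{d}$ \emph{$v$-robust} if there is $\eta > 0$ such that, for all small $r \in 2^{-\N}$, every union of at most $r^{-v}$ cubes from $\calD_{r}$ has $\sigma$ measure at most $r^{\eta}$. Under the hypothesis of (2), the measure $\sigma = f_{\sharp}\mu$ satisfies $\sum_{Q \in \calD_{r}} \sigma(Q)^{2} \lesssim r^{u}$. By Cauchy--Schwarz, $\sigma$ is $v$-robust for all $v < u$. So (2) follows from the next lemma. \qed

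\begin{lemma}\label{robust} Assume that $\mu$ sees a bounded set $K \subset \R^{n}$, that $f \colon \R^{n} \to \R^{d}$ is H\"older continuous on bounded sets, and that $f_{\sharp}\mu$ is $v$-robust. Then $\Qd f(K) \geq v$. \end{lemma}

\begin{proof} Let $f$ be $\kappa$-H\"older on $K(1)$. If the conclusion fails, there are $\theta \in (0,1]$ and $w < v$ such that $K$ is a countable union of sets $F$ with $\ud_{\theta} f(F) < w$. Fix such a set $F$, and let $\delta > 0$ be small. Choose a dyadic $\rho$, comparable to $\delta^{\kappa}$, such that $f(F(\delta))$ lies in the $\rho$-neighbourhood of $f(F)$. This neighbourhood has a cover by dyadic cubes with side-lengths in $[\rho,\rho^{\theta}]$, containing at most $3^{d}r^{-w} \leq r^{-v}$ cubes of each side-length $r$. By robustness,
\begin{displaymath} \mu(F(\delta)) \leq \sum_{r \leq \rho^{\theta}} r^{\eta} \lesssim \delta^{\kappa\theta\eta}. \end{displaymath}
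The exponent does not depend on $F$, so Definition \ref{d:sees} fails with $\epsilon = \kappa\theta\eta/2$. \end{proof}

\subsection{Proof of Theorem \ref{main2}} For (1), let $0 < u < \Td \pi_{W}(K)$ for some $W \in G(n,m)$. Every countable cover of $K$ by bounded sets has a member $F$ with $\ud_{\theta} \pi_{W}(F) > u$. Apply Lemma \ref{lifting} to $g = \pi_{W}$, with $\alpha = 1$ and an exponent slightly above $u$, and then use \eqref{energy} with $s = m$. This shows that $F$ is $(u,\theta)$-large for the family of projections. By Proposition \ref{transfer}, $\Td \pi_{V}(K) \geq u$ for $\gamma_{n,m}$ a.e. $V$, and (1) follows.

The upper bound in (2) holds for all $V$, since $\pi_{V}$ is Lipschitz and $\Pd V = m$. For the lower bound, let $0 < u < t < \min\{\Qd K,m\}$, and let $\mu$ be the measure from Theorem \ref{main4}(1). Since $\int |\pi_{V}(z)|^{-u} \, d\gamma_{n,m}(V) \lesssim |z|^{-u}$ by \cite[Corollary 3.12]{Mat},
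\begin{displaymath} \iiint |\pi_{V}(x) - \pi_{V}(y)|^{-u} \, d\mu(x) \, d\mu(y) \, d\gamma_{n,m}(V) < \infty. \end{displaymath}
Theorem \ref{main4}(2) gives $\Qd \pi_{V}(K) \geq u$ for $\gamma_{n,m}$ a.e. $V$. This proves (2).

For (3), we quote two results. A non-empty finite family $\calP \subset \calD_{\delta}$ is a \emph{Frostman $(\delta,s,C)$-set} if every dyadic cube $Q$ with $\ell(Q) \geq \delta$ contains at most $C\ell(Q)^{s}|\calP|$ members of $\calP$. A \emph{dyadic $\delta$-tube} is the union of the lines $y = ax + b$, where $(a,b)$ ranges over a dyadic $\delta$-square in $[-1,1) \times \R$. A family of tubes is a Frostman $(\delta,s,C)$-set if the corresponding family of squares is. The following is \cite[Theorem 4.1]{RW}, which builds on work of Orponen and Shmerkin \cite{OS}.

\begin{thm}[Ren--Wang]\label{RW} Let $s \in (0,1)$, $t \in (0,2)$ and $w < \min\{t,(s + t)/2,1\}$. There is $\epsilon > 0$ such that the following holds for all small $\delta \in 2^{-\N}$. Let $\calP$ be a Frostman $(\delta,t,\delta^{-\epsilon})$-set of squares in $[0,1)^{2}$. For each $p \in \calP$, let $\calT(p)$ be a Frostman $(\delta,s,\delta^{-\epsilon})$-set of $M$ dyadic $\delta$-tubes meeting $p$. Then $|\bigcup_{p \in \calP} \calT(p)| \geq M\delta^{-w}$. \end{thm}

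The second result is \cite[Proposition A.1]{FO}. If $A$ is a subset of $[-1,1]$ or $[-1,1]^{2}$ with Hausdorff content $\calH^{s}_{\infty}(A) \geq \tau$, then $\calD_{\delta}(A)$ has a subfamily of cardinality $\gtrsim \tau\delta^{-s}$, of which $\lesssim (\ell(Q)/\delta)^{s}$ members lie in any dyadic cube $Q$ with $\ell(Q) \geq \delta$.

Fix $0 < v < u$, and let $s \in (0,1)$ satisfy $s > 2v - \Qd K$. Such values exist, since $2v - \Qd K < v < 1$. It suffices to show that
\begin{equation}\label{goal} \calH^{s}(\{V : \Qd \pi_{V}(K) < v\}) = 0. \end{equation}
Indeed, (3) then follows by letting $s$ decrease to $\max\{2v - \Qd K,0\}$, and $v$ increase to $u$ along a sequence. Choose $t < \Qd K$ and $w$ with $v < w < \min\{t,(s + t)/2,1\}$. Let $\epsilon$ be given by Theorem \ref{RW}, and fix $0 < \eta < \min\{\epsilon/3,w - v\}$. Let $\mu$ be given by Theorem \ref{main4}(1). After a homothety, $\mu$ is supported in $[0,1)^{2}$. By symmetry in the coordinates, we only need to consider the projections $\pi_{a}(x,y) := y - ax$ with $a \in [-1,1)$.

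Let $B_{\delta}$ be the set of $a \in [-1,1)$ for which some union $U_{a}$ of at most $\delta^{-v}$ dyadic $\delta$-intervals satisfies $\mu(\pi_{a}^{-1}(U_{a})) > \delta^{\eta}$. We claim that
\begin{equation}\label{content} \calH^{s}_{\infty}(B_{\delta}) \leq \delta^{\eta} \qquad \text{for all small } \delta \in 2^{-\N}. \end{equation}
If \eqref{content} fails at the scale $\delta$, the result from \cite{FO} gives a set $\Theta \subset B_{\delta}$ of $\gtrsim \delta^{\eta - s}$ points in distinct dyadic $\delta$-intervals, with $\lesssim (r/\delta)^{s}$ points in each interval of length $r \geq \delta$. Let $M := \lceil \delta^{\eta}|\Theta|/2 \rceil$, and let $A \subset [0,1)^{2}$ consist of the points lying in at least $M$ of the sets $\pi_{a}^{-1}(U_{a})$, $a \in \Theta$. Integrating the sum of the indicator functions of these sets shows that $\mu(A) \geq \delta^{\eta}/2$. Hence $\calH^{t}_{\infty}(A) \gtrsim \delta^{\eta}$, and $\calD_{\delta}(A)$ contains a Frostman $(\delta,t,\delta^{-\epsilon})$-set $\calP$.

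Let $\calT$ be the family of tubes with parameter squares $I \times J$, where $I$ is the dyadic $\delta$-interval containing some $a \in \Theta$, and $J \subset U_{a}$. Then $|\calT| \leq |\Theta|\delta^{-v}$. Every $p \in \calP$ meets $M$ tubes in $\calT$ with distinct intervals $I$. These tubes form a Frostman $(\delta,s,\delta^{-\epsilon})$-set, because $(r/\delta)^{s} \lesssim \delta^{-2\eta}r^{s}M$. Theorem \ref{RW} gives
\begin{displaymath} |\Theta|\delta^{-v} \geq M\delta^{-w} \geq \tfrac{1}{2}|\Theta|\delta^{\eta - w}, \end{displaymath}
which is false for small $\delta$. This proves \eqref{content}.

By \eqref{content}, the slopes lying in infinitely many sets $B_{\delta}$ form a set of $\calH^{s}$ measure zero. For every other slope $a$, the measure $\pi_{a\sharp}\mu$ is $v$-robust, and $\Qd \pi_{a}(K) \geq v$ by Lemma \ref{robust}. This gives \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{main3}} Let $\omega(k) := \min_{l \geq k} 1/\theta(2^{-l})$. This function is non-decreasing and tends to infinity. Define integers $n_{0} := 1$ and
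\begin{displaymath} n_{j + 1} := n_{j}(2 + \lfloor \log \omega(n_{j}) \rfloor), \end{displaymath}
so that $n_{j + 1}/n_{j} \to \infty$. For $j \geq 1$, let $2^{i(j)}$ be the largest power of $2$ dividing $j$. For $i \geq 0$, set
\begin{displaymath} F_{i} := \{z \in \R : \dist(z,2^{-n_{j - 1}}\Z) \leq 2^{1 - n_{j}} \text{ for all $j$ with } i(j) = i\}. \end{displaymath}

We first check that $\Td F_{i} = 0$. Let $\rho = 2^{-k}$ with $k$ large, and let $J$ be the last index with $n_{J} \leq k$. There is an index $j$ with $J - 2^{i + 1} < j \leq J$ and $i(j) = i$. Since $n_{J + 1} > k$,
\begin{displaymath} k \geq n_{j} \geq \frac{k}{(2 + \log \omega(k))^{2^{i + 1}}} \geq \frac{k}{\omega(k)} \geq \theta(\rho)k. \end{displaymath}
Thus $2^{-n_{j}} \in [\rho,\rho^{\theta(\rho)}]$. A fixed bounded part of $F_{i}$ is covered by $\lesssim 2^{n_{j - 1}}$ dyadic intervals of length $2^{-n_{j}}$. For every $u > 0$ we have $2^{n_{j - 1} - un_{j}} \to 0$ as $k \to \infty$, so $\Td F_{i} = 0$.

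Next, for any sequence $c_{0},c_{1},\ldots \in \R$, there is $x \in [0,1]$ with $x + c_{i} \in F_{i}$ for all $i$. To see this, let $z_{0} := 0$, and choose inductively
\begin{displaymath} z_{j} \in [z_{j - 1},z_{j - 1} + 2^{-n_{j - 1}}) \quad \text{with} \quad z_{j} + c_{i(j)} \in 2^{-n_{j - 1}}\Z. \end{displaymath}
The limit $x := \lim z_{j}$ satisfies $0 \leq x - z_{j} \leq 2^{1 - n_{j}}$ for all $j \geq 0$, as required.

By the continuum hypothesis, we may write $\R = \{a_{\xi} : \xi < \omega_{1}\}$ and $[0,1] = \{y_{\xi} : \xi < \omega_{1}\}$. For each $\xi < \omega_{1}$, the numbers $a_{\zeta}y_{\xi}$ with $\zeta \leq \xi$ form a countable set. So there is $x_{\xi} \in [0,1]$ such that
\begin{displaymath} x_{\xi} + a_{\zeta}y_{\xi} \in \bigcup_{i \geq 0} F_{i}, \qquad \zeta \leq \xi. \end{displaymath}
Let $K := \{(x_{\xi},y_{\xi}) : \xi < \omega_{1}\}$. Its projection to the vertical axis is $[0,1]$. Every other projection is similar to one of the sets $\{x_{\xi} + a_{\zeta}y_{\xi} : \xi < \omega_{1}\}$. This set lies in $\bigcup_{i} F_{i}$, apart from the countably many points with $\xi < \zeta$. Its dimension $\Td$ is therefore zero. \qed

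\end{document}
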